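\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathfrak T}
\newcommand{\cA}{\mathfrak A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\vp}{\varphi}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[KMS-states on Toeplitz algebras of number fields]{An elementary
determination of the KMS-states on the Toeplitz algebra of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cuntz, Deninger and Laca that classifies
the KMS-states on the Toeplitz algebra $\cT[R]$ of the ring of integers in a
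number field. The proof starts from the generators and relations and uses
neither groupoids, ergodic theory nor $L$-functions.

Uniqueness for $1\le\beta\le2$ comes from one second moment inequality. It shows
that the function on the class group attached to a KMS-state is convex, hence
constant, and it also shows that the state vanishes off the diagonal. The
asymptotic equality of partial Dedekind $\zeta$-functions, on which the original
proof rests, becomes a corollary.
\end{abstract}
\maketitle

\section{Introduction}

Consider a number field $K$ with ring of integers $R$, unit group $R^*$ and class
group $\Gamma$. In \cite{CDL}, Cuntz, Deninger and Laca attached to the
$ax+b$-semigroup over $R$ a C*-algebra $\cT[R]$, with a one-parameter
automorphism group given by the norm, and they found all its KMS-states. There
are none at inverse temperatures $\beta<1$. There is exactly one for each
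$\beta\in[1,2]$. For $\beta>2$ they correspond to the tracial states of
$\bigoplus_{\gamma\in\Gamma}C^*(J_\gamma\rtimes R^*)$, where $J_\gamma$ is an
ideal in the class $\gamma$. These statements are Proposition 6.1 and Theorems
6.7 and 7.3 of \cite{CDL}. We prove them here as Proposition \ref{none} and
Theorems \ref{high} and \ref{low}. The analogous phase transition over the
natural numbers is due to Laca and Raeburn \cite{LR}.

The hardest part is uniqueness when $\Gamma$ is non-trivial. The argument of
\cite{CDL} combines a detailed analysis of a commutative subalgebra with an
asymptotic formula for partial $\zeta$-functions, derived from the prime ideal
theorem for ideal classes with a remainder term. Neshveyev \cite{Nes2} gave a
shorter proof. He starts from the adelic groupoid model of $\cT[R]$, describes
KMS-states by measures and fields of traces using Renault's disintegration
theorem, and obtains uniqueness of the measure from the phase transition theorem
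for Bost-Connes systems \cite{LLN,LNT}. Bruce \cite{Bru} extended this approach
to congruence monoids. In both cases uniqueness rests on the method of
\cite{BC,Nes1,LLN}, which compares Euler products and uses that the
$L$-functions of non-trivial characters have no pole at $1$. Another treatment
of large $\beta$ is discussed by Cuntz in \cite[Section 6.6]{CELY}.

Our argument for uniqueness is a direct computation. On the diagonal, a
KMS-state $\vp$ is described by a function $c$ on $\Gamma$. The algebra contains
commuting projections $f_I$, which may be thought of as the events of
divisibility by the ideals $I$. Let $X$ be a suitably normalized sum of the $f_P$
over many primes $P$ in one class $\gamma$. Expanding
$\vp(f_I(1-X)^2)\ge0$ gives in the limit
\[
2c(\delta\gamma)\le c(\delta)+c(\delta\gamma^2),\qquad \delta=[I].
\]
By the maximum principle $c$ is constant. The same inequality then says that
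$X$ is close to $1$ in $L^2(\vp)$, and this forces $\vp$ to vanish off the
diagonal. The case $\beta=1$ needs no separate uniqueness proof. The arithmetic
input is that $\Gamma$ is generated by the classes in which $\sum N(P)\inv$
diverges. This is a weak form of Dirichlet's theorem for ideal classes, and we
prove it in the appendix by counting lattice points in a cube.

The second moment method for prime divisors is Tur\'an's \cite{Tur}; for the
form closest to ours see Bergelson and Richter \cite[Section 2]{BR}. We have not
seen it applied to KMS-states, nor the resulting convexity on $\Gamma$. The
count of fixed residue classes in Lemma \ref{fixed} is adapted from the case
$\beta=1$ of \cite[Lemma 6.5]{CDL}, and the appendix is a standard sieve
argument in the spirit of Erd\H{o}s \cite{Erd}. For $\beta>2$ we use the
representations and projections of \cite[Section 7]{CDL}, together with the
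familiar principle that a convergent partition function forces a KMS-state to be
of Gibbs type, cf.\ \cite{LLN,ALN}. In that range our contribution is only a
shorter route.

No result of these papers is used in the proofs. From number theory we assume
unique factorization of ideals, the Chinese remainder theorem, the basic
properties of the norm, the finiteness of $\Gamma$, and the convergence of
$\sum_IN(I)^{-s}$ for $s>1$. We do not discuss the structure theory of $\cT[R]$
or its ground states.

\section{The Toeplitz algebra and its monomials}\label{basic}

All ideals are non-zero, and integral unless called fractional. We write
$N(I)$ for the norm and $[I]$ for the class of $I$, and
$R^\times=R\setminus\{0\}$.

\begin{definition}[\cite{CDL}]
$\cT[R]$ is the universal C*-algebra on unitaries $u^x$ ($x\in R$), isometries
$s_a$ ($a\in R^\times$) and projections $e_I$ ($I$ an ideal), subject to
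\begin{itemize}
\item[Ta:] $u^xu^y=u^{x+y}$, $\;s_as_b=s_{ab}$, $\;s_au^x=u^{ax}s_a$;
\item[Tb:] $e_Ie_J=e_{I\cap J}$, $\;e_R=1$;
\item[Tc:] $s_ae_Is_a^*=e_{aI}$;
\item[Td:] $u^xe_I=e_Iu^x$ if $x\in I$, and $e_Iu^xe_I=0$ if $x\notin I$.
\end{itemize}
The automorphisms $\sigma_t$ fix $u^x$ and $e_I$, and multiply $s_a$ by
$N(aR)^{it}$.
\end{definition}

Let $G$ be the group of affine maps $g(t)=x+kt$ of $K$, and put $N(g)=N(kR)$.
Let $S\subset G$ be the semigroup of maps $p(t)=x+at$ with $x\in R$,
$a\in R^\times$, and put $v_p=u^xs_a$. By Ta, $v_pv_q=v_{pq}$. We identify
$a\in R^\times$ with the map $t\mapsto at$. Any finite subset of $G$ is carried
into $S$ by left multiplication with a common denominator $a$.

By a \emph{coset} we mean a set $C=x+I$ with $x\in K$ and $I$ a fractional ideal.
We put $N(C)=N(I)$ and $[C]=[I]$. Then $N(gC)=N(g)N(C)$, and two cosets lie in
one $G$-orbit exactly when they have the same class. The intersection of two
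cosets is a coset or empty. Let $\cC$ be the set of cosets contained in $R$; an
ideal $I$ contributes $N(I)$ of them. For $C=x+I\in\cC$ the projection
$e_C=u^xe_Iu^{-x}$ is well defined by Td. We put $e_\emptyset=0$, and
$e_C=e_{C\cap R}$ for an arbitrary coset $C$.

\begin{lemma}\label{rules}
For $g\in G$ the element $w_g=v_p^*v_{pg}$ is the same for all $p\in S$ with
$pg\in S$. For all cosets $C,D$ and all $g,h\in G$,
\[
e_Ce_D=e_{C\cap D},\quad w_g^*=w_{g\inv},\quad w_ge_C=e_{gC}w_g,\quad
w_gw_h=e_{gR}w_{gh}.
\]
\end{lemma}

\begin{proof}
For the first identity we may assume that $C=x+I$ and $D=y+J$ lie in $\cC$. If
they meet, take $x=y$ and apply Tb. Otherwise $x-y\notin I+J$, so $e_{x+I+J}$ and
$e_{y+I+J}$ are orthogonal by Td, and they dominate $e_C$ and $e_D$ by Tb.

If $ap\inv\in S$, inserting $v_{ap\inv}^*v_{ap\inv}=1$ gives
$v_p^*v_{pg}=v_a^*v_{ag}$. One $a$ serves for any two choices of $p$, so $w_g$ is
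well defined, and $w_g^*=v_{pg}^*v_p=w_{g\inv}$. By Ta and Tc we have
$v_pv_p^*=e_{pR}$ and $v_pe_Cv_p^*=e_{p(C\cap R)}=e_{pC}v_pv_p^*$. Hence
$v_pe_C=e_{pC}v_p$, and this relation and its adjoint give the third identity.
Finally, choose $p$ with $p,pg,pgh\in S$. Then
$w_gw_h=v_p^*v_{pg}v_{pg}^*v_{pgh}=v_p^*e_{pgR}v_{pgh}=e_{gR}w_{gh}$.
\end{proof}

A \emph{monomial} is an element $w_{g,C}=w_ge_C$ with $C,gC\in\cC$. With the
convention $w_{g,\emptyset}=0$, Lemma \ref{rules} gives
\begin{equation}\label{mon}
w_{g,C}^*=w_{g\inv,\,gC},\qquad w_{g,C}\,w_{h,D}=w_{gh,\,D\cap h\inv C}.
\end{equation}
So $w_{g,C}$ is a partial isometry from $e_C$ to $e_{gC}$. Since $v_p=w_{p,R}$
and $e_C=w_{1,C}$, the monomials span a dense $*$-subalgebra. Moreover $\sigma_t$
multiplies $w_{g,C}$ by $N(g)^{it}$. A state $\vp$ is therefore $\beta$-KMS if
and only if
\begin{equation}\label{kms}
\vp(w_{g,C}\,z)=N(g)^{-\beta}\vp(z\,w_{g,C})
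\end{equation}
for all monomials $w_{g,C}$ and all $z\in\cT[R]$. It is enough to check this for
monomials $z$.

Taking $z=w_{g,C}^*$ gives $\vp(e_{gC})=N(g)^{-\beta}\vp(e_C)$. Thus every
$\beta$-KMS state $\vp$ determines a function $c:\Gamma\to[0,\infty)$ with
\begin{equation}\label{c}
\vp(e_C)=c([C])\,N(C)^{-\beta}\quad(C\in\cC),\qquad c(1)=1.
\end{equation}

\section{States associated with an ideal class}\label{states}

For each $\gamma\in\Gamma$ fix an ideal $J_\gamma\in\gamma$. Its stabilizer in
$G$ is the group $H_\gamma=J_\gamma\rtimes R^*\subset S$. Let $\cC_\gamma$ be the
set of cosets of class $\gamma$ in $\cC$, and for $C\in\cC_\gamma$ choose
$h_C\in G$ with $h_CJ_\gamma=C$. Let $\tau$ be a bounded positive trace on
$C^*(H_\gamma)$, which we also view as a function on $H_\gamma$.

\begin{lemma}\label{omega}
For each $C\in\cC_\gamma$ there is a positive functional $\omega^\tau_C$ on
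$\cT[R]$, independent of the choice of $h_C$, such that
\[
\omega_C^\tau(w_{g,D})=\begin{cases}\tau(h_C\inv gh_C)&\text{if }gC=C\subset D,\\
0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Induce the GNS-representation of $\tau$ from $H_\gamma$ to $G$. This gives a
unitary representation $U$ on a direct sum of spaces $\cH_C$, indexed by all
cosets of class $\gamma$, with $U_g\cH_C=\cH_{gC}$. The summand $\cH_{J_\gamma}$
is the GNS-space, with cyclic vector $\xi$.

The subspace $\bigoplus_{C\in\cC_\gamma}\cH_C$ is invariant under $U_p$ for
$p\in S$. On it, let $v_p$ act as $U_p$ and let $e_I$ act as the projection onto
$\bigoplus_{C\subset I}\cH_C$. Ta and Tb are clear. Tc and Td hold because
$v_pe_Iv_p^*$ is the projection onto $\bigoplus_{C\subset pI}\cH_C$. In the
resulting representation of $\cT[R]$, the monomial $w_{g,D}$ agrees with $U_g$ on
$\cH_C$ if $C\subset D$, and vanishes on $\cH_C$ otherwise. Take for
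$\omega^\tau_C$ the vector functional of $U_{h_C}\xi\in\cH_C$. It does not depend
on $h_C$ because $\tau$ is a trace.
\end{proof}

For a set $F$ of prime ideals, let $\langle F\rangle$ be the set of ideals with
all prime factors in $F$, and put
$\zeta^F_\gamma(s)=\sum_{I\in\gamma\cap\langle F\rangle}N(I)^{-s}$. If
$0<\zeta_\gamma^F(\beta-1)<\infty$, define
\begin{equation}\label{gibbs}
\vp^F_{\gamma,\tau}=\frac1{\zeta^F_\gamma(\beta-1)}
\sum_{I\in\gamma\cap\langle F\rangle}\ \sum_{C\in R/I}N(C)^{-\beta}\,\omega_C^\tau .
\end{equation}
The series converges in norm, and $\vp^F_{\gamma,\tau}(1)=\tau(1)$. We omit $F$
from the notation when it consists of all primes.

\begin{lemma}\label{exist}
Let $g(t)=x+kt$, where only primes from $F$ occur in the factorization of $kR$.
Then $\vp^F_{\gamma,\tau}$ satisfies \eqref{kms} for this $g$.
\end{lemma}

\begin{proof}
Let $y=w_{g,A}$ and $z=w_{h,B}$ be monomials. By \eqref{mon}, the cosets that
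contribute to $\vp^F_{\gamma,\tau}(zy)$ and to $\vp^F_{\gamma,\tau}(yz)$ are,
respectively, those $C$ and $C'$ in \eqref{gibbs} with
\[
C\subset A,\ gC\subset B,\ hgC=C\qquad\text{and}\qquad
C'\subset B,\ hC'\subset A,\ ghC'=C'.
\]
By the assumption on $k$, the map $C\mapsto C'=gC$ is a bijection between these
two sets. Choosing $h_{C'}=gh_C$ shows that
$\omega^\tau_{C'}(yz)=\omega^\tau_C(zy)$, and
$N(C')^{-\beta}=N(g)^{-\beta}N(C)^{-\beta}$.
\end{proof}

\section{KMS-states for $\beta\le2$}\label{le2}

Let $\vp$ be a $\beta$-KMS state and $c$ the function in \eqref{c}. For an ideal
$I$ consider the projection $f_I=\sum_{C\in R/I}e_C$. Each coset of $I\cap J$ is
in exactly one way the intersection of a coset of $I$ and a coset of $J$, so
\begin{equation}\label{f}
f_If_J=f_{I\cap J},\qquad \vp(f_I)=c([I])\,N(I)^{1-\beta}.
\end{equation}

\begin{proposition}\label{none}
If $\cT[R]$ has a $\beta$-KMS state, then $\beta\ge1$.
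\end{proposition}

\begin{proof}
We have $N(2R)^{1-\beta}=\vp(f_{2R})\le1$.
\end{proof}

Call a class $\gamma$ \emph{divergent} if $\sum N(P)\inv=\infty$, the sum being
taken over the prime ideals in $\gamma$. The following fact is proved in
Appendix \ref{app}.

\begin{lemma}\label{gen}
Every element of $\Gamma$ is a product of one or more divergent classes.
\end{lemma}

Now let $1\le\beta\le2$ and let $\gamma$ be divergent. Since
$N(P)^{1-\beta}\ge N(P)\inv$, for every integer $m\ge1$ there is a finite set
$\cP_m$ of primes in $\gamma$, all of norm greater than $m$, with
$L_m:=\sum_{P\in\cP_m}N(P)^{1-\beta}\ge m$. Put
\[
X_m=\frac1{L_m}\sum_{P\in\cP_m}f_P .
\]

\begin{lemma}\label{moment}
If $I$ is an ideal of class $\delta$ and $m\ge N(I)$, then
\[
0\le N(I)^{\beta-1}\vp\big(f_I(1-X_m)^2\big)\le
c(\delta)-2c(\delta\gamma)+c(\delta\gamma^2)+\frac{c(\delta\gamma)}m .
\]
\end{lemma}

\begin{proof}
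The first inequality holds because $f_I$ commutes with $X_m=X_m^*$. No prime in
$\cP_m$ divides $I$. So \eqref{f} gives $N(I)^{\beta-1}\vp(f_I)=c(\delta)$,
$\;N(I)^{\beta-1}\vp(f_IX_m)=c(\delta\gamma)$, and, with $P,Q$ running over
$\cP_m$,
\begin{align*}
N(I)^{\beta-1}\vp(f_IX_m^2)
&=\frac{c(\delta\gamma^2)}{L_m^2}\sum_{P\ne Q}N(PQ)^{1-\beta}
+\frac{c(\delta\gamma)}{L_m^2}\sum_PN(P)^{1-\beta}\\
&\le c(\delta\gamma^2)+c(\delta\gamma)/m.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{fixed}
Let $y=w_{g,C}$ be a monomial with $g\ne1$. Then $|\vp(yf_P)|\le\vp(e_P)$ for all
but finitely many primes $P$.
\end{lemma}

\begin{proof}
By \eqref{kms}, $\vp(yf_P)=\sum_{D\in R/P}\vp(e_Dye_D)$, and each term has
modulus at most $\vp(e_D)=\vp(e_P)$. Write $g(t)=(x+bt)/a$ with $x\in R$ and
$a,b\in R^\times$. If $e_Dye_D\ne0$, then by \eqref{mon} some $t\in D$ has
$g(t)\in D$, and hence
\[
x+(b-a)t\equiv0\pmod P.
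\]
As $g\neq1$, the elements $x$ and $b-a$ are not both zero, so only finitely many
primes contain both. For every other $P$ the congruence has at most one solution
in the field $R/P$, and the sum has at most one non-zero term.
\end{proof}

\begin{theorem}\label{high}
Let $1\le\beta\le2$. Then $\cT[R]$ has a unique $\beta$-KMS state $\vp_\beta$.
It satisfies
\begin{equation}\label{values}
\vp_\beta(e_C)=N(C)^{-\beta}\quad(C\in\cC),\qquad
\vp_\beta(w_{g,C})=0\quad(g\ne1).
\end{equation}
In particular it factors through the canonical conditional expectation onto the
closed span of the $e_C$. The state $\vp_1$ also factors through the ring
C*-algebra $\cA[R]$.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Let $\vp$ be $\beta$-KMS. Letting $m\to\infty$ in Lemma
\ref{moment} and replacing $\delta$ by $\delta\gamma\inv$, we get
\[
2c(\delta)\le c(\delta\gamma\inv)+c(\delta\gamma)
\]
for all $\delta\in\Gamma$ and all divergent $\gamma$. So if $c$ attains its
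maximum at $\delta$, it also attains it at $\delta\gamma$. By Lemma \ref{gen},
$c$ is constant, and hence $c=1$. This is the first formula in \eqref{values}.

Next fix a divergent class; one exists by Lemma \ref{gen}. Lemma \ref{moment}
with $I=R$ now reads $\vp((1-X_m)^2)\le1/m$. Let $y=w_{g,C}$ with $g\ne1$. For
large $m$, Lemma \ref{fixed} gives
$|\vp(yX_m)|\le L_m\inv\sum_{P\in\cP_m}N(P)^{-\beta}\le1/m$. By the
Cauchy-Schwarz inequality,
\[
|\vp(y)|\le|\vp(yX_m)|+|\vp(y(1-X_m))|\le m\inv+m^{-1/2}.
\]
Thus $\vp(y)=0$. This proves \eqref{values}, which determines $\vp$.

\emph{Existence.} Enumerate the primes in any order and let $F_n$ consist of the
first $n$. Take any class $\gamma$, and let $\tau$ be the trivial character of
$H_\gamma$. For $\beta>1$ the number $\zeta_\gamma^{F_n}(\beta-1)$ is bounded by
a finite product of convergent geometric series, and it is positive for large
$n$. By Lemma \ref{exist}, every weak* cluster point of the states
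$\vp^{F_n}_{\gamma,\tau}$ is $\beta$-KMS. A cluster point of the $\vp_\beta$ as
$\beta\downarrow1$ satisfies \eqref{kms} with $\beta=1$.

\emph{Factorization.} The conditional expectation fixes the $e_C$ and annihilates
the other monomials, so the first assertion restates \eqref{values}. Recall that
$\cA[R]$ is defined by Ta and the relations
$\sum_{x\in R/aR}u^xs_as_a^*u^{-x}=1$, which say that $f_{aR}=1$. If they hold,
then $e_I=e_If_{aR}=\sum_{x\in I/aR}u^xs_as_a^*u^{-x}$ for $0\ne a\in I$. So the
kernel of the natural map $\cT[R]\to\cA[R]$ is generated by the projections
$1-f_{aR}$. We have $\vp_1(1-f_{aR})=0$, and by \eqref{kms} and the
Cauchy-Schwarz inequality $\vp_1$ vanishes on the ideal they generate.
\end{proof}

The asymptotic formula \cite[Theorem 6.6]{CDL} now follows, for any enumeration
of the primes.

\begin{corollary}
Let $0<s\le1$ and $\gamma,\gamma'\in\Gamma$. Then
$\zeta^{F_n}_{\gamma'}(s)/\zeta^{F_n}_\gamma(s)\to1$ as $n\to\infty$.
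\end{corollary}

\begin{proof}
Put $\beta=s+1$. By uniqueness, the states $\vp^{F_n}_{\gamma,\tau}$ above
converge to $\vp_\beta$. Choose an ideal $I$ with $[I]\gamma'=\gamma$. For every
ideal $A$ there are $N(A)$ cosets of $IA$ in $I$. Once
$I\in\langle F_n\rangle$, formula \eqref{gibbs} therefore gives
$\vp^{F_n}_{\gamma,\tau}(e_I)
=N(I)^{-\beta}\zeta^{F_n}_{\gamma'}(s)/\zeta^{F_n}_\gamma(s)$.
The left hand side tends to $N(I)^{-\beta}$.
\end{proof}

\section{KMS-states for $\beta>2$}\label{gt2}

We work in the enveloping von Neumann algebra $\cT[R]^{**}$, to which functionals
and representations are extended normally. For a KMS-state $\vp$, identity
\eqref{kms} holds for all $z\in\cT[R]^{**}$ by weak* continuity. For the same
reason $\vp(ez)=\vp(ze)$ for all $e$ in the commutative von Neumann algebra
generated by the $e_C$. This algebra contains the projections
\[
q_C=e_C-\bigvee_{D\subsetneq C}e_D\qquad(C,D\in\cC).
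\]
The projection $q_{x+I}$ is the one denoted by $\tilde\delta^x_I$ in \cite{CDL}.

\begin{lemma}\label{q}
Let $C,D\in\cC$.
\begin{itemize}
\item[(a)] $q_Ce_D$ equals $q_C$ if $C\subset D$, and $0$ otherwise. The $q_C$
are pairwise orthogonal.
\item[(b)] $w_{g,C}\,q_C\,w_{g,C}^*=q_{gC}$ for every monomial $w_{g,C}$.
\item[(c)] If $\vp$ is $\beta$-KMS with $\beta>2$, then
$\sum_{C\in\cC}\vp(q_C)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $C\not\subset D$, then $C\cap D$ is empty or a proper subcoset of $C$, so
$q_Ce_D=0$ and $q_Cq_D=0$. Of two distinct cosets, one is not contained in the
other.

(b) Conjugation by $w_{g,C}$ is a normal isomorphism between the corners defined
by $e_C$ and $e_{gC}$, and it sends $e_D$ to $e_{gD}$ for $D\subset C$.

(c) Put $q=\sum_Cq_C$ and $E_m=\bigvee_{N(D)\ge m}e_D$. A proper subcoset has
larger norm, so $(1-q)e_C\le e_C-q_C\le E_{m+1}$ whenever $N(C)\ge m$. Hence
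$(1-q)E_m\le E_{m+1}$. As $E_1=1$, induction gives $1-q\le E_m$ for all $m$. By
\eqref{c},
\[
\vp(1-q)\le\sum_{N(D)\ge m}\vp(e_D)\le(\max c)\sum_{N(I)\ge m}N(I)^{1-\beta},
\]
and this tends to $0$ because $\beta>2$.
\end{proof}

A tracial state $\tau$ of $\bigoplus_\gamma C^*(H_\gamma)$ is a family of
positive traces $\tau_\gamma$ with $\sum_\gamma\tau_\gamma(1)=1$.

\begin{theorem}\label{low}
Let $\beta>2$. The map
$\tau\mapsto\vp_\tau=\sum_{\gamma}\vp_{\gamma,\tau_\gamma}$ defined by
\eqref{gibbs} is an affine homeomorphism from the simplex of tracial states of
$\bigoplus_{\gamma\in\Gamma}C^*(J_\gamma\rtimes R^*)$ onto the simplex of
$\beta$-KMS states of $\cT[R]$. The inverse map sends $\vp$ to the traces
\begin{equation}\label{inverse}
\tau_\gamma(r)=N(J_\gamma)^\beta\,\zeta_\gamma(\beta-1)\,\vp(v_r\,q_{J_\gamma}),
\qquad r\in J_\gamma\rtimes R^*.
\end{equation}
\end{theorem}

\begin{proof}
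By Lemma \ref{exist}, $\vp_\tau$ is a $\beta$-KMS state. The map is affine. It is
weak* continuous, since on each monomial the series \eqref{gibbs} converges
uniformly in $\tau$. By compactness it remains to show that it is bijective with
the stated inverse.

In the representation of Lemma \ref{omega}, $q_C$ acts as the projection onto
$\cH_C$ if $C\in\cC_\gamma$, and as $0$ if $C$ has another class. So only the
term $C=J_\gamma$ contributes to $\vp_\tau(v_rq_{J_\gamma})$, and \eqref{inverse}
holds for $\vp=\vp_\tau$. This proves injectivity.

Conversely, let $\vp$ be $\beta$-KMS. The $v_r$ form a unitary representation of
$H_\gamma$. They commute with $q_{J_\gamma}$ by Lemma \ref{q}(b), and they
centralize $\vp$ because $N(r)=1$. Hence \eqref{inverse} defines a positive trace
$\tau_\gamma$ on $C^*(H_\gamma)$. For a monomial $z=w_{g,D}$, Lemma \ref{q}(c)
gives
\[
\vp(z)=\sum_{C\in\cC}\vp(zq_C)=\sum_{C\in\cC}\vp(q_Czq_C).
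\]
By parts (a) and (b) of that lemma, $zq_C=q_{gC}w_{g,C}$ if $C\subset D$, and
$zq_C=0$ otherwise. So only cosets with $gC=C\subset D$ contribute. For such a
coset $C\in\cC_\gamma$ put $y=w_{h_C,J_\gamma}$ and
$r=h_C\inv gh_C\in H_\gamma$. Then $q_C=yq_{J_\gamma}y^*$, and $zy=yv_r$ by
\eqref{mon}. The KMS condition gives
\[
\vp(zq_C)=\vp(yv_rq_{J_\gamma}y^*)=N(h_C)^{-\beta}\vp(v_rq_{J_\gamma})
=\frac{N(C)^{-\beta}\,\omega_C^{\tau_\gamma}(z)}{\zeta_\gamma(\beta-1)},
\]
since $N(h_C)=N(C)/N(J_\gamma)$. Summing over $C$ we obtain
$\vp=\sum_\gamma\vp_{\gamma,\tau_\gamma}$. Evaluation at $1$ shows that
$\sum_\gamma\tau_\gamma(1)=1$.
\end{proof}

\appendix
\section{Divergent ideal classes}\label{app}

\begin{proof}[Proof of Lemma \ref{gen}]
Let $\Sigma$ be the set of primes whose class is not divergent. As $\Gamma$ is
finite, $\sum_{P\in\Sigma}N(P)\inv$ converges, and so
$\theta=\prod_{P\in\Sigma}(1-N(P)\inv)$ is positive. Given $\gamma\in\Gamma$, it
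suffices to find an ideal in $\gamma$ that is different from $R$ and has no prime
factor in $\Sigma$.

Fix an ideal $J\in\gamma\inv$. Identify it with $\mathbb Z^d$, where
$d=[K:\mathbb Q]$, and let $B_T$ be the set of its points of maximum norm
$\|x\|\le T$. For $0\ne x\in J$ the ideal $xJ\inv$ lies in $\gamma$, and it is
divisible by $P$ exactly when $x\in PJ$. Its norm is $|\nu(x)|$, where
$\nu(x)=N_{K/\mathbb Q}(x)/N(J)$ is a homogeneous polynomial of degree $d$.
Choose $\kappa>0$ with $|\nu(x)|\le(\kappa\|x\|)^d$ for all $x$.

A non-zero $x\in PJ$ has $|\nu(x)|\ge N(P)$, hence
$\|x\|\ge\rho:=N(P)^{1/d}/\kappa$. The open cubes of side $\rho$ centred at the
points of $PJ$ are therefore disjoint. If $B_T$ contains a non-zero point of
$PJ$, then $\rho\le T$, and the cubes with centre in $B_T$ lie in a cube of side
$3T$. Comparing volumes, we get for all $P$ and $T$
\begin{equation}\label{pack}
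\big|(B_T\cap PJ)\setminus\{0\}\big|\le(3T/\rho)^d\le(3\kappa)^d\,|B_T|/N(P).
\end{equation}

Choose a finite set $F\subset\Sigma$ with
$(3\kappa)^d\sum_{P\in\Sigma\setminus F}N(P)\inv\le\theta/2$, and let
$T\to\infty$. By the Chinese remainder theorem, the proportion of points of $B_T$
lying in no $PJ$ with $P\in F$ tends to $\prod_{P\in F}(1-N(P)\inv)\ge\theta$. By
\eqref{pack}, the non-zero points lying in some $PJ$ with
$P\in\Sigma\setminus F$ form a proportion at most $\theta/2$. The proportion of
points with $\nu(x)\in\{0,\pm1\}$ tends to $0$, because they are zeros of the
non-zero polynomial $\nu^3-\nu$. So some $x\in J$ has $|\nu(x)|>1$ and lies in no
$PJ$ with $P\in\Sigma$. The ideal $xJ\inv$ is as required.
\end{proof}

\section{List of notations}
The group $G$, the semigroup $S$, the set $\cC$, the elements $v_p$, $e_C$,
$w_g$, $w_{g,C}$ and the function $c$ come from Section \ref{basic}. Section
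\ref{states} defines $J_\gamma$, $H_\gamma$, $\cC_\gamma$, $h_C$,
$\omega_C^\tau$, $\zeta_\gamma^F$ and $\vp^F_{\gamma,\tau}$. The elements $f_I$
and $X_m$ appear in Section \ref{le2}, and $q_C$ in Section \ref{gt2}.

\end{document}
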